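# Minimax Regret for Online Matrix Completion Under Low-Rank Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential recommendation of $n$ items to $m$ users, where the preference matrix is a product of two unknown factors of inner dimension $r$ and each recommendation returns one noisy entry. We show that the minimax regret after $N$ recommendations lies between $\sqrt{r(m+n)N}$ and $\sqrt{r^3(m+n)N}$, up to constant and logarithmic factors, whenever $r\ge2$ and $N\ge r(m+n)$. This determines the rate for every fixed rank $r\ge 2$, with no incoherence, conditioning or cluster assumption. To our knowledge, the best earlier rates for general rank were $(m+n)^{3/4}\sqrt N$ and $(m+n)^{1/3}N^{2/3}$, both for incoherent, well-conditioned matrices. Our result covers Gaussian, Laplace, one-bit and Poisson observations. The policy that attains the upper bound is not computationally efficient.

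## I. Introduction

In online matrix completion, a learner repeatedly recommends items to users and observes noisy rewards. Every observation is also a decision, so the learner pays for sampling a poor entry. Treating users separately gives regret of order $\sqrt{mnN}$ [1]. A matrix of rank $r$ has only about $r(m+n)$ parameters, which suggests that $\sqrt{\mathrm{poly}(r)(m+n)N}$ should be possible. Rates of this type are known for rank one [2] and for users who fall into a few clusters [3], [4]. Other works impose separability conditions on the factors [5], [6]. For general rank the question was left open by [2], [4], [7], even for incoherent, well-conditioned matrices. The problem is also called the contextual low-rank bandit. It differs from low-rank bandits in which the learner chooses the whole measurement [8], [9], since here the learner cannot choose the user.

We answer the question affirmatively. For the lower bound, we draw on the work of Sambasivan and Haupt [10] on passive completion under sparse factor models. They freeze one factor, let the other range over a finite set, and control the noise through a quadratic bound on its divergence. This gives our lower bound almost directly. Our main contribution is the *upper* bound. We freeze a few columns of one factor of the estimation error. Each of their finitely many possible values confines the rows of the other factor to ellipsoids, and thereby singles out a large set of entries on which the error must be small. Sampling then selects a good set from this list.

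Section II defines the problem. Section III states the results, specializes them to four noise models and compares them with earlier work. Section IV lists what remains open, and the Appendix contains the proofs.

### A. Notations and Preliminaries

We write $[n]=\{1,\dots,n\}$, and use $\vee$ and $\wedge$ for maximum and minimum. A *pattern* is a set $E\subseteq[m]\times[n]$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. The Kullback–Leibler divergence is $\mathrm{KL}$. The letters $c,C$ denote positive absolute constants. The symbols $\widetilde O$ and $\widetilde\Theta$ hide constants and powers of $\log(2mnN)$.

## II. Problem Statement

### A. Observation Model

For $r\in[m\wedge n]$, the unknown matrix $X^*$ belongs to

$$\mathcal X(r)=\{X=DA\in[0,1]^{m\times n}:\ D\in\mathbb R^{m\times r},\ A\in\mathbb R^{r\times n}\}.$$

Other bounded ranges reduce to this one by an affine map, which raises the rank by at most one.

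Recommending item $j$ to user $i$ is a *pull* of entry $(i,j)$. It returns a fresh draw from $\mathbb P_{X^*_{ij}}$. The law $\mathbb P_x$ has mean $\varphi(x)$, for a known link $\varphi:[0,1]\to[0,1]$. We write $M^*_{ij}=\varphi(X^*_{ij})$. We assume that, for some $\kappa,\sigma\ge1$,

$$\frac{y-x}{\kappa}\le\varphi(y)-\varphi(x)\le y-x\quad(x\le y),\qquad \mathbb E_{Y\sim \mathbb P_x}e^{z(Y-\varphi(x))}\le e^{\sigma^2z^2}\quad(|z|\le1/\sigma).\tag{1}$$

The usual low-rank model has $\varphi(x)=x$ and $\kappa=1$. We treat two standard protocols.

- **Synchronous users** [2]. In each of $T$ rounds, the learner pulls one entry in every row. Here $N=mT$.
- **Random users** [4], [7]. In each of $N$ steps, a user is drawn independently from an unknown distribution $\rho$ on $[m]$. The learner sees the user and pulls one entry in that row.

### B. The minimax regret

Let $(i_t,j_t)$, $t\in[N]$, be the entries pulled. The minimax regret is

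$$\mathcal R^*_N=\inf_{\text{policies}}\ \sup_{X^*\in\mathcal X(r)}\ \mathbb E\sum_{t=1}^N\Big(\max_jM^*_{i_tj}-M^*_{i_tj_t}\Big).$$

For random users, the supremum also ranges over $\rho$. Policies may be randomized and may depend on $m,n,r,N,\varphi,\kappa,\sigma$. Their computation is unrestricted.

## III. Main Results and Implications

Our general result is proved in Appendix A.

**Theorem III.1.** *Under (1), in either protocol,*

$$\mathcal R_N^*\le C\kappa\sigma\sqrt{r^3(m+n)N}\,\log^{15}(2mnN).\tag{2}$$

*Suppose also that $r\ge2$ and that, for some $\mu>0$,*

$$\mathrm{KL}(\mathbb P_x,\mathbb P_y)\le\frac{(x-y)^2}{2\mu^2}\qquad\text{for all }x,y\in[1/4,3/4].\tag{3}$$

*Then*

$$\mathcal R_N^*\ge\frac c\kappa\min\Big\{(\mu\wedge1)N,\ \mu\sqrt{r(m+n)N}\Big\}.\tag{4}$$

For a fixed rank $r\ge2$ and a fixed noise model there are two regimes.

- **Long horizon**, $N\ge m+n$. The minimax regret is $\widetilde\Theta(\sqrt{(m+n)N})$. If $n=O(m)$, the average regret per user over $T$ synchronous rounds is $\widetilde\Theta(\sqrt T)$. This holds even when $T\ll n$, so that each user sees few of the items.
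- **Short horizon**, $N<m+n$. The minimax regret is of order $N$.

The new part is (2). Lower bounds of the form (4) are familiar from the clustered case [3], [4]. We include a proof to cover all noise models satisfying (3).

A policy with small regret must confine its pulls to nearly optimal entries, and these form an irregular pattern. Least squares controls the *average* error on such a pattern. That is not enough, since one wrong entry in a row can determine the item recommended to that user. The next theorem controls entire rows on an arbitrary pattern. It is proved in Appendix B.

**Theorem III.2 (Completion of entire rows).** *Assume (1). Let $E^\circ$ be a pattern with no empty row, let $\varepsilon\in(0,1]$, and let $\tau\ge1$ be an integer. There is a procedure that uses at most $\tau$ synchronous rounds, pulls only entries of $E^\circ$, and returns $\widehat M$ such that, for every $X^*\in\mathcal X(r)$,*

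$$\mathbb E\,\#\Big\{i:\max_{j:(i,j)\in E^\circ}|\widehat M_{ij}-M^*_{ij}|>\varepsilon\Big\}\le C\,\frac{\kappa^2\sigma^2r^3(m+n)}{\tau\varepsilon^2}\log^{24}(2mn\tau).$$

The proof borrows several ideas. Inspecting a column after it reveals an error comes from adaptive matrix completion [11]. Describing a large set by a short fingerprint comes from the container method [12], and choosing the fingerprint at random resembles the conditioning argument of [13]. We also use volumetric spanners [14], [15] and the log-determinant potential from linear bandits [16].

The following corollaries hold in both protocols. Their lower bounds assume $r\ge2$ and $N\ge r(m+n)$. The proofs are in Appendix C.

### A. Additive Gaussian Noise

**Corollary III.1.1.** *If $\mathbb P_x=\mathcal N(x,1)$, then*

$$c\sqrt{r(m+n)N}\ \le\ \mathcal R_N^*\ \le\ \widetilde O\big(\sqrt{r^3(m+n)N}\big).\tag{5}$$

To compare with earlier work, fix the rank and take $m$ and $n$ of the same order. Jain and Pal [2] obtain average regret $\widetilde O(T^{2/3})$ per user for general rank, and $\widetilde O(\sqrt T)$ for rank one. Corollary III.1.1 gives $\widetilde O(\sqrt T)$ for every rank.

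Jedra, Réveillard, Stojanovic and Proutiere [7] obtain total regret $\widetilde O((m+n)^{3/4}\sqrt N)$. We lower the exponent $3/4$ to its optimal value $1/2$. The bounds in [2] and [7] depend on incoherence and conditioning parameters, while ours does not. Their algorithms, unlike ours, are efficient.

### B. Additive Laplace Noise

**Corollary III.1.2.** *If $\mathbb P_x$ has density $\frac12e^{-|y-x|}$, then (5) holds.*

Thus the rate does not require sub-Gaussian noise.

### C. One-bit Observation Model

**Corollary III.1.3.** *If $\mathbb P_x$ is Bernoulli with mean $\varphi(x)$, and $\varphi$ satisfies the first part of (1), then (5) holds with constants depending on $\kappa$.*

Lee, Liu, Abbasi-Yadkori, Jin, Lattimore and Szepesvári [4] prove the bound $\widetilde O(\sqrt{r^3(m+n)N})$ when the mean matrix has at most $r$ distinct rows. Their extension to low rank has an exponent of $N$ that deteriorates with $r$. Our bound extends their rate to all matrices of rank $r$. It also allows nonlinear links, such as the logistic function, for which $M^*$ can have full rank.

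### D. Poisson-distributed Observations

**Corollary III.1.4.** *If $\mathbb P_x$ is Poisson with mean $x$, then (5) holds.*

The Poisson rates need not be bounded away from zero.

## IV. Conclusion

We determined the minimax regret of online matrix completion for every fixed rank $r\ge2$, up to logarithmic factors that we did not optimize. Two questions remain. The optimal exponent of $r$ lies between $1/2$ and $3/2$, and we do not identify it. Our policy also performs two exhaustive searches, and we do not know whether its regret is attainable in polynomial time.

## Appendix

We begin with two known facts, whose short proofs we include. Part (b) is a volumetric spanner bound [14], proved by the exchange argument of [15].

**Lemma A.1.**

*(a) If $H\in[-1,1]^{m\times n}$ has rank at most $k$, then $H_{ij}=\langle u_i,v_j\rangle$ for some $u_i,v_j\in[-1,1]^k$.*

*(b) Every finite nonempty $\mathcal V\subset\mathbb R^k$ contains $w_1,\dots,w_{2k}$, repetitions allowed, such that $vv^\top\preceq\sum_lw_lw_l^\top$ for all $v\in\mathcal V$.*

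*Proof.* (a) Among the rows of $H$, choose a basis of the row space of maximal volume. By Cramer's rule, every row has coefficients in $[-1,1]$ in this basis.

(b) Work in the span of $\mathcal V$, which we may assume is nonzero. Choose the $w_l$ to maximize the determinant of $W=\sum_lw_lw_l^\top$, and put $t(v)=v^\top W^{-1}v$. Since $\sum_lt(w_l)\le k$, some $l$ has $t(w_l)\le1/2$. Replacing this $w_l$ by $v$ multiplies the determinant by

$$(1-t(w_l))(1+t(v))+(v^\top W^{-1}w_l)^2.$$

This is at most one, so $t(v)\le1$. Equivalently, $vv^\top\preceq W$. ∎

The next lemma turns a bound on average into a bound that holds, on most indices, for all candidate vectors at once.

**Lemma A.2.** *Let $\Gamma_1,\dots,\Gamma_b$ be positive definite $k\times k$ matrices. Let $\mathcal V$ be a finite set of vectors $v$, each satisfying*

$$\frac1b\sum_{i=1}^b\big(1\wedge v^\top\Gamma_i^{-1}v\big)\le\gamma.$$

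*Then all but at most $2k\gamma b$ indices $i$ satisfy $v^\top\Gamma_i^{-1}v\le1$ for every $v\in\mathcal V$.*

*Proof.* Assume $\mathcal V$ is nonempty and take $w_1,\dots,w_{2k}$ from Lemma A.1(b). The numbers $a_i=\sum_l(1\wedge w_l^\top\Gamma_i^{-1}w_l)$ sum to at most $2k\gamma b$. So at most $2k\gamma b$ of them are at least one. If $a_i<1$, no term in $a_i$ is truncated, and every $v\in\mathcal V$ satisfies $v^\top\Gamma_i^{-1}v\le\sum_lw_l^\top\Gamma_i^{-1}w_l<1$. ∎

### A. Proof of Theorem III.1

**Lower bound.** Divide the users into $g$ groups of size at most $2m/g$. Give each group an independent favorite item, uniform on $[h]$. Set $X^*_{ij}=1/4+a$ if $j$ is the favorite of user $i$'s group, and $X^*_{ij}=1/4$ otherwise.

As in [10], we vary one factor at a time. The choice $(g,h)=(m,r)$ freezes the item factor and varies the user factor. The choice $(g,h)=(r,n)$ freezes a user factor that replicates $r$ rows, and varies the item factor. In both cases $h\ge2$ and $X^*$ has at most $r$ distinct rows. Use the choice with $gh=r(m\vee n)$, and set

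$$a=\frac12\wedge\frac\mu2\sqrt{\frac h{2N/g+1}}.$$

For random users, take $\rho$ uniform.

We apply the change of measure of [1]. Fix a group, and condition on the user sequence and on all other favorites. Let $N'$ be the number of recommendations to this group, and let $N'_j$ count those of item $j$. Write $\mathbb E_j$ when the favorite is $j$, and $\mathbb E_0$ when the group has no favorite. By (3), the chain rule and Pinsker's inequality,

$$\mathbb E_jN'_j\le\mathbb E_0N'_j+N'\frac a{2\mu}\sqrt{\mathbb E_0N'_j}.$$

Each recommendation other than the favorite costs at least $a/\kappa$. Averaging over $j\in[h]$ shows that the group's regret is at least

$$\frac a\kappa\Big(\frac{N'}2-\frac{a\,(N')^{3/2}}{2\mu\sqrt h}\Big).$$

Now $N'$ is deterministic or binomial, with mean $\bar N\le2N/g$. By Cauchy–Schwarz, $\mathbb E(N')^{3/2}\le\bar N\sqrt{\bar N+1}$. The group's expected regret is therefore at least $a\bar N/(4\kappa)$. Summing over groups gives $aN/(4\kappa)$. Since $a\ge\frac14\min\{1,\mu,\mu\sqrt{gh/N}\}$, this proves (4).

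**Upper bound for synchronous users.** We combine Theorem III.2 with successive elimination [17]. Let

$$V=C\kappa^2\sigma^2r^3(m+n)\log^{24}(2mnT)\ge m,$$

with $C$ large enough that the bound in Theorem III.2 is at most $V/(\tau\varepsilon^2)$ for $\tau\le T$.

Initially all entries are active. Stage $\ell=1,2,\dots$ has accuracy $\varepsilon_\ell=2^{-\ell}$ and length $\tau_\ell=2^\ell\lceil\sqrt{VT/m}\rceil$. It applies Theorem III.2 to the active pattern. It then keeps, in each row, the entries whose estimates are within $2\varepsilon_\ell$ of the largest active estimate. Unused rounds are filled with arbitrary active entries, as is a final stage that does not fit in the horizon.

Say that a row *fails* at stage $\ell$ if one of its active estimates has error above $\varepsilon_\ell$. A row that has not failed before stage $\ell$ still has its best entry, and all its active entries are within $8\varepsilon_\ell$ of the best. During stage $\ell$, such rows incur regret at most

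$$8\varepsilon_\ell\tau_\ell m\le16\sqrt{VmT}.$$

Active sets only shrink. Hence a row that first fails at stage $\ell$ costs at most $8\varepsilon_\ell$ in each later round. These rows contribute an expected regret of at most

$$\frac V{\tau_\ell\varepsilon_\ell^2}\cdot8\varepsilon_\ell T\le8\sqrt{VmT}.$$

There are at most $1+\log_2T$ stages. The total expected regret is therefore at most

$$C\kappa\sigma\sqrt{r^3(m+n)mT}\,\log^{13}(2mnT).\tag{6}$$

**Upper bound for random users.** Let $L=\lceil C_0\log(2mnN)\rceil$ for a large constant $C_0$. Use epochs of lengths $1,2,4,\dots$. In an epoch of length $N_e\ge2$, let $\widehat\rho$ be the empirical user distribution in the preceding epoch. Call a user *rare* if it appeared there fewer than $L$ times.

By Chernoff bounds, outside an event of probability $Cme^{-cL}$, every rare user has $\rho_i\le4L/N_e$ and every other user has $\widehat\rho_i/2\le\rho_i\le2\widehat\rho_i$. Recommend arbitrarily to rare users. Their expected regret is at most $N_e\wedge4Lm\le2\sqrt{LmN_e}$.

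Group the other users by the dyadic interval $(p,2p]$ containing $\widehat\rho_i$. There are at most $L$ groups. A group of size $m_p$ satisfies $m_pp\le1$ and $p\ge L/N_e$, and its users have $\rho_i\in[p/2,4p]$.

For each group, run the synchronous policy, treating a block of $B=\lceil L/p\rceil$ steps as one round. Throughout a block, show each user its prescribed item and pass its first reward to the policy. The number of rounds is $T_p=\lceil N_e/B\rceil\le2N_ep/L$, so $m_pT_p\le2N_e/L$.

A given user misses a given complete block with probability at most $e^{-L/2}$. If this happens, the learner continues arbitrarily. Compare this run with an ideal run that receives an independent reward for each missing user. The two agree unless a user is missing, and the ideal run has exactly the synchronous law.

Items are fixed before each block, and each user has at most $4pB\le8L$ expected visits in it. The group's expected regret in the ideal run is thus at most $8L$ times the bound (6) for $m_p$ users and $T_p$ rounds. For large $C_0$, all exceptional events together contribute at most one. Summing over groups and epochs proves (2). ∎

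### B. Proof of Theorem III.2

Let $L=\lceil C_0\log(2mn\tau)\rceil$, where $C_0$ is a sufficiently large absolute constant. Put

$$k=2r,\qquad\Delta=\frac\varepsilon{4\kappa},\qquad\nu=\Big\lceil\frac{\sigma^2}{\Delta^2}\Big\rceil,\qquad q=\Big\lfloor\frac\tau{L^5\nu}\Big\rfloor.$$

If $q=0$, the claimed bound exceeds $m$. So assume $q\ge1$, which also gives $\Delta\ge\tau^{-1/2}$. Set

$$s=k^2L^8,\qquad\gamma=\frac1{kL^2},\qquad K=\frac{k^3L^{16}(m+n)}q.$$

We write "w.h.p." for an event whose failure probability is at most $Ce^{-cL}$. We take union bounds over at most $(2mn\tau L)^C$ such events, which is harmless for large $C_0$.

A batch with at most $t$ pulls in each row takes $t$ rounds. Idle rows pull arbitrary entries of $E^\circ$, and those observations are ignored.

#### 1) Passes

The procedure assigns the values $\widehat M_{ij}$ in passes. At the start of a pass, classify the rows by their number of unassigned entries, using the ranges $(d/2,d]$ for $d=1,2,4,\dots$. Choose the class with the most unassigned entries. Let $m'$ be its number of rows and $E_0$ its set of unassigned entries.

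The pass will always assign at least half of $E_0$ and use at most $L^3q\nu$ rounds. There are at most $2+\log_2n$ classes, so $L^2$ passes assign every entry. They use at most $L^5q\nu\le\tau$ rounds.

We will show that w.h.p. a pass makes errors above $\varepsilon$ in at most $K$ rows. Since $K\ge1/\tau$, the expected number of such rows in a pass is then at most $2K$. The theorem follows because

$$2L^2K\le\frac{4k^3L^{23}\nu(m+n)}\tau\qquad\text{and}\qquad\nu\le\frac{32\kappa^2\sigma^2}{\varepsilon^2}.$$

If $m'<K$, assign all of $E_0$ arbitrarily. From now on assume $m'\ge K$, that is,

$$q\ge k^3L^{16}(m+n)/m'.\tag{7}$$

The pass fits a matrix $\bar X$, prunes $E_0$ a total of $\lfloor L/2\rfloor$ times, and assigns $\widehat M_{ij}=\varphi(\bar X_{ij})$ on the surviving entries. Each pruning deletes at most a fraction $1/L$ of the current entries, so at least half survive. Deleted entries are left for later passes.

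#### 2) The fit

Pull $N_0=q\nu m'$ independent uniform entries of $E_0$. W.h.p. no row receives more than $4q\nu$ of them. If one does, skip the batch and assign $E_0$ arbitrarily.

Discretizing the factors in Lemma A.1(a) gives a set $\mathcal N\subset\mathcal X(r)$ that approximates every member of $\mathcal X(r)$ entrywise within $1/N_0$, with $\log|\mathcal N|\le r(m+n)L$. Let $\bar X\in\mathcal N$ minimize $\sum(Y-\varphi(X_{ij}))^2$ over the sample.

For $X\in\mathcal N$, put $f=\varphi(X)-M^*$. The excess loss of one observation is $\ell_X=f_{ij}^2-2f_{ij}(Y-M^*_{ij})$. Let $z=1/(8\sigma^2)$. Conditionally on the entry, (1) gives

$$\mathbb Ee^{-z\ell_X}\le e^{-zf_{ij}^2/2}\le1-zf_{ij}^2/4,\qquad\mathbb Ee^{z\ell_X}\le e^{3zf_{ij}^2/2}.$$

Apply Markov's inequality and a union bound. With probability at least $1-2e^{-L}$, the net point nearest to $X^*$ has $z\sum\ell_X\le L+1$, and every $X\in\mathcal N$ has

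$$z\sum\ell_X\ge\frac{zN_0}{4|E_0|}\sum_{E_0}f_{ij}^2-\log|\mathcal N|-L.$$

Define

$$H=X^*-\bar X,\qquad F=M^*-\varphi(\bar X).$$

The two bounds above and (7) imply that w.h.p.

$$\frac1{|E_0|}\sum_{E_0}F_{ij}^2\le\frac{100\sigma^2r(m+n)L}{N_0}\le\frac{\Delta^2}{sL^3}.\tag{8}$$

Note that $\operatorname{rank}H\le k$ and $|F_{ij}|\le|H_{ij}|\le\kappa|F_{ij}|$.

#### 3) Two tests

*Flagging an entry.* Average $L\nu$ pulls of the entry. Flag it if the average differs from $\varphi(\bar X_{ij})$ by more than $3\kappa\Delta$. An entry is tested in this way at most once per pass, and the answer is reused.

For the analysis, draw these averages in advance for all of $E_0$, independently of all other pulls. This defines a fixed set $\mathcal B$ of flagged entries, to which the procedure makes membership queries. By (1), w.h.p. every average is within $\Delta$ of its mean. Then

$$(i,j)\in\mathcal B\ \Rightarrow\ |F_{ij}|>2\kappa\Delta,\qquad(i,j)\in E_0\setminus\mathcal B\ \Rightarrow\ |F_{ij}|\le\varepsilon.\tag{9}$$

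We condition on $\bar X$ and $\mathcal B$ satisfying (8) and (9). It suffices to show that w.h.p. at most $K$ flagged entries survive the prunings.

*Testing a list.* For a list of at most $s$ entries, repetitions allowed, define its *energy* $Q$ as the sum of $F_{ij}^2$ over the list. For each position in the list, form two independent unbiased estimates of $F_{ij}$, each from $200\sqrt s\,\nu$ fresh pulls. Multiply the two estimates and sum over the list. The result has mean $Q$ and variance at most

$$Q\Delta^2/100+\Delta^4/40000.$$

Repeat this $L$ times, and *reject* the list if most results exceed $\Delta^2/2$. By Chebyshev's and Hoeffding's inequalities, w.h.p. the list is rejected if $Q\ge\Delta^2$ and accepted if $Q\le\Delta^2/4$. The test uses at most $kL^6\nu$ pulls per position.

#### 4) One pruning

Let $E$ be the current pattern. Since $|E|\ge|E_0|/2$,

$$m'd/4\le|E|\le m'd,\qquad\sum_EF_{ij}^2\le\frac{2|E|\Delta^2}{sL^3}.\tag{10}$$

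Set

$$b=\Big\lceil\frac{|E|}{L^2n}\Big\rceil,\qquad P=\Big\lceil\frac{k^2L^4m'}b\Big\rceil,\qquad P'=kL^2P.$$

We have $b\le m'$ and $m'd/b\le4L^2n$. Hence

$$k^2L^4m'\le Pb\le2k^2L^4m',\qquad P+P'\le16k^3L^8n/d.\tag{11}$$

Let $\lambda=\Delta^2/(9k)$, $\xi=1/\lceil3k\sqrt s/\Delta\rceil$ and $\mathcal G=\xi\mathbb Z^k\cap[-1,1]^k$. For large $C_0$,

$$\log|\mathcal G|\le kL,\qquad\log(1+Pk/\lambda)\le L.\tag{12}$$

A pruning has five steps. It is *abandoned*, and returns $E$ unchanged, as soon as it would delete more than $|E|/L$ entries or start a batch taking its total above $L^2q\nu$ rounds.

**Step 1: form segments.** Split each column of $E$ into *segments* of exactly $b$ entries. Delete the fewer than $b$ entries left over in each column.

**Step 2: screen the segments.** From each segment, draw a list of $s$ independent uniform entries and test it. Delete the segments whose lists are rejected. Call the remaining pattern $E_1$.

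**Step 3: sample errors.** Draw $qm'$ independent uniform entries of $E_1$ and check which are flagged. If fewer than $P+P'$ draws are flagged, return $E_1$. Otherwise, let $S_1,\dots,S_P$ be the segments containing the first $P$ flagged draws. These are the *frozen* segments, and they may repeat. Reserve the next $P'$ flagged draws for validation.

**Step 4: screen the rows.** For each row, list its entries in $S_1,\dots,S_P$, with multiplicity. Delete the row if its list is longer than $s$. Otherwise test the list, and delete the row if it is rejected.

**Step 5: enumerate the frozen vectors.** Write $i\sim S$ if segment $S$ meets row $i$. For each $Z=(z_1,\dots,z_P)\in\mathcal G^P$, define

$$\Gamma_i(Z)=\lambda I+\sum_{t:\,i\sim S_t}z_tz_t^\top,\qquad\mathcal V_S(Z)=\Big\{v\in\mathcal G:\ \frac1b\sum_{i\sim S}\big(1\wedge v^\top\Gamma_i(Z)^{-1}v\big)\le\gamma\Big\}.$$

The second sum includes rows deleted in Step 4. Let $G(Z)$ consist of the entries $(i,j)\in E_1$ whose row survived Step 4 and whose segment $S$ satisfies

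$$v^\top\Gamma_i(Z)^{-1}v\le1\quad\text{for every }v\in\mathcal V_S(Z).$$

Return a set $G(Z)$ containing the fewest validation draws.

**Lemma A.3.** *Conditionally on the past, with probability at least $1/2$ the returned pattern $E'$ satisfies*

$$|\mathcal B\cap E'|\le K\vee\tfrac12|\mathcal B\cap E|.$$

*Proof.* W.h.p. all list tests behave as described above. We first show that abandonment is unlikely.

*Rounds.* In Step 2, the number of list positions in a given row is a sum of independent indicators with mean at most $ds/b\le4k^2L^{10}n/m'$. W.h.p. it is at most $8k^2L^{10}n/m'+L$. By (7), Step 2 takes at most $9q\nu$ rounds.

If Step 3 is reached, then $|E_1|\ge m'd/8$. So w.h.p. no row receives more than $16q$ draws, and Step 3 takes at most $16Lq\nu$ rounds. Step 4 takes at most $skL^6\nu\le q\nu$ rounds. The total is below $L^2q\nu$.

*Deletions.* Step 1 deletes at most $n(b-1)\le|E|/L^2$ entries.

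The list drawn from a segment $S$ has expected energy $(s/b)\sum_SF_{ij}^2$. By Markov's inequality and (10), the segments whose lists have energy above $\Delta^2/4$ contain at most $8|E|/L^3$ entries in expectation. With probability at least $1-8/L$, they contain at most $|E|/L^2$ entries. This bounds the deletions in Step 2.

W.h.p. every segment that survives Step 2 satisfies

$$\frac1b\sum_S(F_{ij}^2\wedge\Delta^2)\le\frac{L\Delta^2}s.\tag{13}$$

Indeed, if (13) fails, the $s$ sampled values of $1\wedge(F_{ij}^2/\Delta^2)$ have expected sum above $L$. W.h.p. their sum is at least one, and the list is rejected.

In Step 4, at most $Pb/s$ rows have lists longer than $s$. A rejected list has energy above $\Delta^2/4$, and this remains true after each term is truncated at $\Delta^2$. By (13), at most $4PbL/s$ lists are rejected. By (10) and (11), Step 4 deletes at most $10m'/L^3$ rows, and hence at most $40|E|/L^3$ entries.

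By Lemma A.2, Step 5 deletes at most $2k\gamma|E|=2|E|/L^2$ further entries, whatever $Z$ is chosen. All deletions together are below $|E|/L$. The pruning is therefore abandoned with probability at most $8/L+Ce^{-cL}$.

*Enough errors are found.* Let $\mathcal B_1=\mathcal B\cap E_1$. If $|\mathcal B_1|\le K$, any return value other than abandonment satisfies the lemma. So assume $|\mathcal B_1|>K$. By (11), the expected number of flagged draws in Step 3 is at least

$$qK/d\ge2(P+P')\ge L.$$

W.h.p. there are at least $P+P'$ of them. We may regard the flagged draws as the initial terms of an infinite sequence of independent uniform elements of $\mathcal B_1$.

*Most errors lie in covered segments.* By Lemma A.1(a), write $H_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in[-1,1]^k$. For a segment $S$ in column $j$, let $v_S\in\mathcal G$ be a coordinatewise rounding of $v_j$. Then

$$|H_{ij}-\langle u_i,v_S\rangle|\le k\xi\le\frac\Delta{3\sqrt s}.\tag{14}$$

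Consider the candidate $Z^*=(v_{S_1},\dots,v_{S_P})$. Let $\Gamma_i^{(t)}$ be the matrix $\Gamma_i(Z^*)$ built from only the first $t$ frozen segments. Call $S$ *uncovered at time $t$* if

$$\frac1b\sum_{i\sim S}\big(1\wedge v_S^\top(\Gamma_i^{(t)})^{-1}v_S\big)>\gamma.$$

Let $g_t$ be the fraction of $\mathcal B_1$ lying in uncovered segments. The matrices $\Gamma_i^{(t)}$ increase with $t$, so $g_t$ is nonincreasing.

Let $\Phi_t=\sum_i\log\det(\Gamma_i^{(t)}/\lambda)$, summed over the $m'$ rows. Then $\Phi_0=0$, and $\Phi_P\le m'kL$ by (12). Freezing $S$ next increases $\Phi_t$ by

$$\sum_{i\sim S}\log\big(1+v_S^\top(\Gamma_i^{(t)})^{-1}v_S\big).$$

Since $\log(1+x)\ge(1\wedge x)/2$, this is at least $\gamma b/2$ when $S$ is uncovered. Given the first $t$ frozen segments, the next one is uncovered with probability $g_t$. Therefore

$$\frac{\gamma b}2\,P\,\mathbb Eg_P\le m'kL.$$

By (11), $\mathbb Eg_P\le2/L$. Hence $g_P\le1/4$ with probability at least $1-8/L$.

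*Covered segments contribute no errors to $G(Z^*)$.* Let $(i,j)\in G(Z^*)$ lie in a segment $S$ that is covered at time $P$. Then $v_S\in\mathcal V_S(Z^*)$, so $v_S^\top\Gamma_i(Z^*)^{-1}v_S\le1$.

Row $i$ survived Step 4. Its list therefore has at most $s$ positions and energy below $\Delta^2$, so the entries of $H$ on this list have Euclidean norm at most $\kappa\Delta$. By (14),

$$\sqrt{u_i^\top\Gamma_i(Z^*)u_i}\le\sqrt{\lambda k}+\kappa\Delta+\Delta/3=(\kappa+2/3)\Delta.$$

Cauchy–Schwarz and (14) now give

$$|F_{ij}|\le|H_{ij}|\le(\kappa+1)\Delta\le2\kappa\Delta.$$

By (9), the entry is not flagged. Thus $G(Z^*)$ contains at most a fraction $g_P$ of $\mathcal B_1$.

*Validation.* By (12), there are at most $e^{kLP}$ sets $G(Z)$. They do not depend on the validation draws. Hoeffding's inequality shows that these draws estimate every fraction $|\mathcal B_1\cap G(Z)|/|\mathcal B_1|$ within $1/8$, except with probability

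$$2\exp(kLP-P'/32)\le2e^{-L}.$$

The selected set then contains at most a fraction $g_P+1/4\le1/2$ of $\mathcal B_1$.

The total failure probability is at most $16/L+Ce^{-cL}<1/2$. ∎

Initially $|\mathcal B|\le mn$, and prunings never add entries. So $1+\lceil\log_2(mn)\rceil$ successes in Lemma A.3 leave at most $K$ flagged entries. The number of successes in $\lfloor L/2\rfloor$ prunings stochastically dominates a $\mathrm{Binomial}(\lfloor L/2\rfloor,1/2)$ variable, so w.h.p. there are enough. By (9), the pass then assigns at most $K$ entries with error above $\varepsilon$.

Finally, the pass uses at most $4q\nu+L^3q\nu/2\le L^3q\nu$ rounds. This proves the claims made about passes, and with them Theorem III.2. ∎

### C. Proofs of Corollaries III.1.1–III.1.4

It suffices to check (1) and (3) and apply Theorem III.1. The Gaussian, Laplace and Poisson divergence bounds below are the ones used in [10].

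*Gaussian.* The centered moment generating function is $e^{z^2/2}$, and the divergence is $(x-y)^2/2$. Take $\kappa=\sigma=\mu=1$.

*Laplace.* The centered moment generating function is $(1-z^2)^{-1}$, which is at most $e^{2z^2}$ for $z^2\le1/2$. With $t=|x-y|$, the divergence is $t-1+e^{-t}\le t^2/2$. Take $\kappa=\mu=1$ and $\sigma=\sqrt2$.

*One-bit.* Hoeffding's lemma allows $\sigma=1$. For $y\in[1/4,3/4]$, both $\varphi(y)$ and $1-\varphi(y)$ are at least $1/(4\kappa)$. Hence

$$\mathrm{KL}(\mathbb P_x,\mathbb P_y)\le\frac{(\varphi(x)-\varphi(y))^2}{\varphi(y)(1-\varphi(y))}\le8\kappa(x-y)^2.$$

Take $\mu=1/(4\sqrt\kappa)$.

*Poisson.* The centered log moment generating function is $x(e^z-1-z)\le z^2$ for $|z|\le1$. On $[1/4,3/4]$, the divergence is at most $(x-y)^2/y\le4(x-y)^2$. Take $\kappa=\sigma=1$ and $\mu=1/\sqrt8$. ∎
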